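\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Mout}{M_{\mathrm{out}}}

\begin{document}

\title[Seidel's exact triangle via the thimble]
{Seidel's exact sequence for Calabi-Yau branes via the Lefschetz thimble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Oh's theorem that Seidel's long exact
sequence holds for Lagrangian branes with bounding cochains on closed
Calabi-Yau manifolds. We place three Lagrangian submanifolds in the total space
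of a Lefschetz fibration and show, by exhibiting one nonzero determinant, that
their Floer product is a quasi-isomorphism. The proof needs no compactness
theorem for sections, no vanishing theorem and no spectral sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the sequence in question and the ways in which it has been proved.

\subsection{Seidel's sequence and its earlier proofs}

Let $\tau$ be the Dehn twist along a framed Lagrangian sphere $L\subset M$.
For exact Lagrangian submanifolds, Seidel \cite{seidel:triangle} constructed
an exact sequence
$$
\longrightarrow HF(\tau L_0,L_1)\longrightarrow HF(L_0,L_1)\longrightarrow
HF(L,L_1)\otimes HF(L_0,L)\longrightarrow .
$$
He defines one chain map by counting triangles and another by counting sections
of a Lefschetz fibration. A vanishing theorem for sections and a gluing argument
give a null-homotopy of their composition, and an energy filtration gives
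exactness. Wehrheim and Woodward \cite{WW} carried this scheme over to the
monotone case. Oh \cite{oh} carried it over to closed Calabi-Yau manifolds,
where Floer cohomology must be deformed by bounding cochains. His proof uses in
addition the methods of symplectic field theory, to keep sections away from the
critical point, and a spectral sequence for unbounded filtrations.

Biran and Cornea \cite{BC:lefschetz} and Mak and Wu \cite{MW} gave proofs by
Lagrangian cobordism under exactness or monotonicity assumptions. An extension
to general symplectic manifolds is announced in \cite{MW}, but we know of no
written account. It would have to supply a bounding cochain on the cobordism
and identify its restrictions to the ends.

\subsection{Branes and anchors}

Let $(M^{2n},\omega)$ be closed and connected, with $2c_1(M)=0$, and fix a
quadratic complex volume form. A \emph{Calabi-Yau Lagrangian brane} $\CL_i$ is a
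closed graded Lagrangian submanifold $L_i$ with a spin structure, a flat complex
line bundle and a gauge class of bounding cochains $b_i$. The integrality
condition on $\omega$ in \cite{oh} will not be needed. The brane $\CL$ is the
sphere $L$ with trivial line bundle and bounding cochain $0$. We work over the
Novikov field
$$
\Lambda=\Big\{\sum a_jT^{\lambda_j}\ \Big|\ a_j\in\C,\ \lambda_j\in\R,\
\lambda_j\to\infty\Big\},
$$
with valuation ring $\Lambda_0$. Statements over the ring $\Lambda_{nov}$ of
\cite{oh} follow by extension of scalars.

Fix a point $y\notin L$, and take $\tau$ supported away from $y$. An
\emph{anchor} of $L_i$ is a path $\gamma_i$ from $y$ to $L_i$. The group
$HF(\CL_0,\CL_1)$ splits according to the components of the space of paths from
$L_0$ to $L_1$. The anchored group $HF((\CL_0,\gamma_0),(\CL_1,\gamma_1))$ is
the summand belonging to $\overline\gamma_0*\gamma_1$.

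\subsection{The main result and the scheme of its proof}

\begin{thm}[Oh \cite{oh}]\label{thm:main}
Let $L\subset M$ be a framed Lagrangian sphere with brane $\CL$ and Dehn twist
$\tau$. For all Calabi-Yau Lagrangian branes $\CL_0,\CL_1$ there is a long exact
sequence of deformed Floer cohomology groups
\begin{multline}\label{eq:main}
\cdots\to HF^k(\tau_*\CL_0,\CL_1)\to HF^k(\CL_0,\CL_1)\\
\to\big(HF(\CL,\CL_1)\otimes HF(\CL_0,\CL)\big)^{k+n}
\to HF^{k+1}(\tau_*\CL_0,\CL_1)\to\cdots .
\end{multline}
If $n\ge2$ and anchors $\gamma_0,\gamma_1$ are given, it restricts to an exact
sequence of anchored groups. There $\tau_*\CL_0$ has the anchor
$\tau\circ\gamma_0$, and the third term is the sum of the subspaces
\begin{equation}\label{eq:anchored}
HF((\CL,\gamma),(\CL_1,\gamma_1))\otimes HF((\CL_0,\gamma_0),(\CL,\gamma))
\end{equation}
over the anchors $\gamma$ of $L$.
\end{thm}

\begin{rem}
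The arXiv version of \cite{oh} prints $S^2$ for $S^n$, and $HF(\CL_0,\CL_1)$ for
the last tensor factor. It also fixes a single anchor of $L$. If $M$ is simply
connected, our sum has just that one term. Otherwise a single anchor does not
suffice. For $n\geq 2$, take $L_0=L_1=L$ and $\gamma_0=\gamma_1$ not homotopic
to $\gamma$. Then \eqref{eq:anchored} vanishes, while the other two groups are
different shifts of $H^*(S^n)$. For $n=1$, straight circles of general slopes on
a torus make all three anchored terms one-dimensional, which no exact triangle
allows.
\end{rem}

Let $E\to\C$ be the Lefschetz fibration with fiber $M$ and vanishing cycle $L$.
Transport $L_0$ and $L_1$ along two arcs which bound a bigon around the critical
value. This gives Lagrangian submanifolds $V_0,V_1\subset E$, and $CF(V_0,V_1)$
is an extension of $CF(\tau_*\CL_0,\CL_1)$ by $CF(\CL_0,\CL_1)[-1]$. Let
$\Delta$ be the thimble. The theorem reduces to the statement that
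$$
\mm_2:CF(\Delta,V_1)\otimes CF(V_0,\Delta)\to CF(V_0,V_1)
$$
is a quasi-isomorphism. Its cone has dimension $2N$ for some $N$, and we point
out a nonzero $N\times N$ minor of the differential.

Three steps of the earlier proofs disappear. First, the null-homotopy is simply
a component of $\mm_2$, so no vanishing theorem or gluing of fibrations is
needed. Second, curves are allowed to pass through the critical point, which is
an ordinary point of $E$. The obstruction they create on $\Delta$ is harmless
because $\Delta$ is contractible. Third, the determinant replaces the gap
conditions and the spectral sequence. From Floer theory we use the general
construction of Fukaya, Oh, Ohta and Ono, on which the statement already depends.

The model fibration, the list of intersection points, the thin triangles and the
idea of arguing from terms of low energy are due to Seidel
\cite{seidel:triangle}. Floer theory for Lagrangians fibered over arcs,
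including the regularity of curves with constant projection, is developed in
\cite{BC:fukaya,BC:lefschetz}. Our Proposition \ref{prop:qis} is close to the
decomposition into thimbles in \cite{seidel:book,BC:lefschetz}, which is deduced
there \emph{from} Seidel's sequence. As we recall it, obtaining twist triangles
from such fibered Lagrangians is also an idea of unpublished work of Abouzaid
and Ganatra, which we have not been able to consult.

\section{The Dehn twist as a monodromy}\label{sec:dehn}

In this section, we construct the fibration. It is a variant of the one in
\cite[Section 1]{seidel:triangle}.

Write $T^*S^n=\{(x,\xi)\in\R^{n+1}\times\R^{n+1}\mid |x|=1,\ x\cdot\xi=0\}$,
with $\omega=d(\xi\cdot dx)$. Off the zero section, $\mu=|\xi|$ generates the
circle action
$$
\sigma_t(x,\xi)=\big(x\cos t+\mu^{-1}\xi\sin t,\ \xi\cos t-\mu x\sin t\big).
$$
Using the framing, identify a neighborhood $U$ of $L$ with $\{\mu\le2\lambda\}$,
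and put $\Mout=M\setminus\{\mu\le\lambda\}$. Let $t(\mu)$ be a smooth function
which vanishes for $\mu\ge\lambda$ and such that $t-\pi$ extends to a smooth odd
function. The Dehn twist is $\sigma_{t(\mu)}$ on $U\setminus L$, the antipodal
map on $L$, and the identity elsewhere. Up to Hamiltonian isotopy it depends
only on the framed sphere \cite{seidel:triangle}. We grade it so that it is the
identity on $\Mout$. Then $\tau L=L[1-n]$ by \cite[Section 5]{seidel:graded}.

For $0<\e<1$, consider the arcs
$$
c_0=\{\ell+i(\ell^2-\e^2)\mid -1\le\ell\le1\},\qquad
c_1=\{\ell-i(\ell^2-\e^2)\mid -1\le\ell\le1\}.
$$
They cross at $p=\e$ and $q=-\e$. They bound a convex bigon
$B\subset\{|w|\le\e\}$ around $0$, whose lower side lies on $c_0$. Let
$\Sigma=\bigcup_\varphi e^{i\varphi}\R^{n+1}$, a cone in $\C^{n+1}$.

\begin{prop}\label{prop:E}
There are a symplectic manifold $(E,\omega_E)$ and a proper Lefschetz fibration
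$W:E\to\C$, with $\omega_E$ positive on the horizontal planes, such that:
\begin{enumerate}
\item $E$ contains a neighborhood of $\Sigma$ in the standard $\C^{n+1}$, on
which $W=\sum z_j^2$. The origin is the only critical point, and parallel
transport preserves $\Sigma$. The fiber $E_p$ is $M$, and $E_p\cap\R^{n+1}=L$.
\item $E$ contains $\C\times\Mout$ with a product symplectic form, and $W$ is
the projection there. Each $B\times\{m\}$ has area less than $2\e$.
\item The counterclockwise monodromy $\tau:E_p\to E_p$ around $\del B$ is a Dehn
twist with $t\ge0$, with $t'<0$ wherever $t>0$, and with
$\int_0^\lambda t\,d\mu<2\e$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $W=\sum z_j^2$ on $\C^{n+1}$ and the primitive
$\theta=\frac12\operatorname{Im}(\overline z\cdot dz)$. For $s>0$ we have the
diffeomorphism
\begin{equation}\label{eq:psi}
\psi_s:T^*S^n\to W^{-1}(s),\qquad \psi_s(x,\xi)=ax-i\xi/a,
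\end{equation}
where $a>0$ and $a^2-\mu^2/a^2=s$. It satisfies $|\psi_s|^2=\sqrt{s^2+4\mu^2}$,
and it pulls $\theta$ back to $\xi\cdot dx$, even when $s$ is regarded as a
variable. For $w=se^{i\alpha}$ and $\xi\ne0$ put
$$
\Psi(w,x,\xi)=e^{i\alpha/2}\,\psi_s\big(\sigma_{-\alpha/2}(x,\xi)\big)
=\tfrac12\big(r\zeta+w\overline\zeta/r\big),
$$
where $\zeta=x-i\xi/\mu$ and $r=(2\mu+\sqrt{|w|^2+4\mu^2})^{1/2}$. The second
expression is smooth across $w=0$, and $\Psi$ is a fiber-preserving
diffeomorphism from $\C\times(T^*S^n\setminus S^n)$ to
$\C^{n+1}\setminus\Sigma$. Since $\sigma_t^*(\xi\cdot dx)=\xi\cdot dx+\mu\,dt$,
the first expression gives
$$
\Psi^*\theta=\xi\cdot dx+h(s,\mu)\,d\alpha,\qquad
h(s,\mu)=\tfrac14\big(\sqrt{s^2+4\mu^2}-2\mu\big).
$$

Choose a smooth concave function $\chi$ with $\chi(\mu)=\mu$ for
$\mu\le\lambda/2$ and $\chi$ constant for $\mu\ge\lambda$. Put
$H=h(s,\chi(\mu))$, a function on $\C\times(M\setminus L)$, and
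$$
\omega_E=\omega+d(H\,d\alpha).
$$
Then $\omega_E^{n+1}=(n+1)\,\del_sH\,ds\wedge d\alpha\wedge\omega^n$, and
$\del_sH=s/(4\sqrt{s^2+4\chi^2})$. So $\omega_E$ is symplectic and positive on
horizontal planes. On $\C^{n+1}$ we have $\mu=\frac12\sqrt{|z|^4-|W|^2}$. Define
$E$ by gluing $\{\mu<\lambda/2\}\subset\C^{n+1}$ to $\C\times(M\setminus L)$
through $\Psi$. The map $\Psi(p,\cdot)=\psi_p$ extends over the zero section,
and so $E_p=M$.

The horizontal lift of $\del_s$ is $\del_s$. That of $\del_\alpha$ is
$\del_\alpha-(\del_\mu H)G$, where $G$ generates $\sigma_t$ and satisfies
$\omega(G,\cdot)=-d\mu$. Hence parallel transport preserves $\mu$, which
completes (1), and the monodromy is $\sigma_{t(\mu)}$ with
$$
t(\mu)=-\oint_{\del B}\del_\mu H\,d\alpha
=\chi'(\mu)\oint_{\del B}\Big(\frac12-\frac{\chi(\mu)}{\sqrt{s^2+4\chi(\mu)^2}}\Big)d\alpha .
$$
Near $\mu=0$ this is $\pi$ plus an odd function. The factor $\chi'$ is
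nonnegative and nonincreasing. As $d\alpha>0$ on $\del B$, the last integral is
positive, and its derivative is negative where $\chi'>0$. Finally,
$$
\int_0^\lambda t\,d\mu+\operatorname{area}(B\times\{m\})
=\oint_{\del B}h(s,0)\,d\alpha=\oint_{\del B}\frac s4\,d\alpha<2\e
$$
for $m\in\Mout$. This proves (2) and (3).
\end{proof}

\section{Deformed Floer cohomology; review}\label{sec:review}

In this section, we state the general results that we use. Our conventions are
those of \cite{seidel:book}. A \emph{polygon} is a strip or a triangle. Its sides
are numbered counterclockwise from the output corner, starting with $0$.

\subsection{The operations and their properties}

Let $K_0,K_1,K_2$ be graded spin Lagrangian submanifolds with flat line bundles,
pairwise transverse and without triple points. The de Rham complex of each $K_i$
carries a filtered $A_\infty$ structure, and $CF(K_i,K_j)$ is the
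$\Lambda$-vector space with basis $K_i\cap K_j$. The following facts are in
\cite{fooo:book}. For the de Rham model see \cite[Chapters 21, 22]{fooo:vfc} and
\cite[Theorem 1.3, Sections 3 and 13--15]{fukaya}.

\begin{enumerate}
\item[(F1)] Bounding cochains on the $K_i$ determine differentials $\delta$ and a
chain map $\mm_2:CF(K_1,K_2)\otimes CF(K_0,K_1)\to CF(K_0,K_2)$, with matrix
coefficients in $\Lambda_0$. Let $\hbar>0$ be fixed in advance. If no stable
polygon with given corners has area less than $\hbar$, the corresponding
coefficient has valuation at least $\hbar$. If there is exactly one, and it is
smooth, regular and rigid, the valuation equals its area.
\item[(F2)] For a path $J_s$ of compatible almost complex structures, the discs
for all $s$ define an $A_\infty$ structure on the forms on $[0,1]\times K$,
called a \emph{pseudo-isotopy}. Restriction to each $\{s\}\times K$ is a strict
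homomorphism, bijective on gauge classes of bounding cochains. This is how
bounding cochains for different choices are identified. A symplectomorphism acts
on branes by transporting all data and choices.
\item[(F3)] Floer cohomology depends only on the two branes. It is unchanged by
a symplectomorphism applied to both, or a Hamiltonian isotopy applied to one.
\item[(F4)] A bounding cochain on $K$ exists if $H^2(K;\C)=0$. There is at most
one gauge class if $H^1(K;\C)=0$. (In the canonical model, the Maurer-Cartan
equation has its unknown in $H^1$ and its value in $H^2$.)
\end{enumerate}

We also need to know where the choices enter \cite{fooo:construction}. One covers
each compact moduli space by small neighborhoods of finitely many stable maps
$u$. For each $u$ one chooses a finite-dimensional \emph{obstruction space} of
$(0,1)$-forms and carries it to nearby maps by parallel transport. It must be
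large enough to make the linearized operator $D_u$ surjective and, for discs, the
output evaluation $ev_0$ submersive. A Kuranishi chart consists of the maps $u'$
for which $\delbar u'$ lies in the sum of the relevant obstruction spaces. These
choices, and then perturbations keeping $ev_0$ submersive, are made inductively,
compatibly with the splitting of a curve into disc and polygon components. This
defines the operations up to a given energy. One passes from each energy level to
the next by universal formulas, which integrate compositions of operations
defined by parametrized moduli spaces.

\subsection{A boundary value problem in one variable}

The following standard fact \cite[Section 11]{seidel:book} will be used several
times.

\begin{lem}\label{lem:line}
Let $\vartheta_j$ be a smooth real function on the $j$-th side of a polygon,
extending continuously to the corners. Suppose that
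$0<\vartheta_i-\vartheta_j<\pi$ at every corner between sides $i<j$. Then
$\delbar$ is bijective on the complex functions which take values in
$e^{i\vartheta_j}\R$ on the $j$-th side and decay at the corners.
\end{lem}

\begin{proof}
A corner has degree $\lfloor(\vartheta_j-\vartheta_i)/\pi\rfloor+1=0$, so the
index is zero. Let $\phi$ denote the value of $\vartheta_i-\vartheta_j$ at a
corner. A nonzero element of the kernel vanishes to order at least $\phi/\pi$ at
each input, and at least $1-\phi/\pi$ at the output. By the argument principle,
its argument turns along the sides by at least
$\sum\phi_{\rm in}+\pi-\phi_{\rm out}$. But the boundary lines turn only by
$\sum\phi_{\rm in}-\phi_{\rm out}$. So the kernel is zero.
\end{proof}

\section{Three Lagrangian submanifolds in the total space}\label{sec:three}

In this section, we define $V_0,\Delta,V_1$ and express their Floer complexes in
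terms of those of $M$.

\subsection{The choices}\label{subsec:choices}

By (F3) we may move $L_0$ and $L_1$ by Hamiltonian isotopies. Make $L,L_0,L_1$
pairwise transverse, with $x_1\ne\pm x_0$ for all $x_0\in L\cap L_0$ and
$x_1\in L\cap L_1$. Near $x_i$, the submanifold $L_i$ is the graph of an exact
form over the cotangent fiber $F_{x_i}$. After cutting off its primitive and
shrinking $U$, each $L_i\cap U$ is a union of fibers, and $y\notin U$. Put
$$
N=\#(L\cap L_0)\cdot\#(L\cap L_1)+\#(L_0\cap L_1).
$$
Fix a compatible $J_M$ on $M$ for which the map $\psi_1$ of \eqref{eq:psi} is
holomorphic on $U$. Around each $o\in L_0\cap L_1$ fix a closed Darboux ball
$U_o$ in which $L_0$ and $L_1$ are linear. Take these balls disjoint from each
other and from $U$.

The compact set $Y=\del U\cup\bigcup_o\del U_o$ lies in the open set
$\Mout\setminus(L_0\cap L_1)$. Fix a small radius such that the closed balls of
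this radius centered on $Y$ lie in that open set. The monotonicity lemma
\cite[Section 4]{sikorav} gives $\hbar>0$ with the following property: a
nonconstant $J_M$-holomorphic curve through the center of such a ball, proper in
the ball and with boundary on $L_0\cup L_1$, has area at least $\hbar$. Now choose
$\e$ so that
\begin{equation}\label{eq:eps}
2N\e<\hbar ,
\end{equation}
and take $E$ and $\tau$ from Proposition \ref{prop:E}.

Choose a compatible complex structure on the vertical tangent spaces of
$E\setminus\{0\}$ which is standard near $0$ and equals $J_M$ on $E_p$ and on
$\C\times\Mout$. On the horizontal planes, lift the complex structure of $\C$.
The result $J$ is compatible with $\omega_E$, is standard near $0$, and makes $W$
holomorphic.

Identify $E_q$ with $E_p=M$ by parallel transport along $c_1$. Parallel transport
from $q$ to $p$ along $c_0$ is then $\tau$. Let $V_i\cong c_i\times L_i$ be the
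Lagrangian submanifold swept out by $L_i\subset E_q$ along $c_i$. Let
$\Delta\subset\R^{n+1}$ be the closed unit ball, the thimble over $[0,1]$. The
fibers of these submanifolds are as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & V_0&\Delta&V_1\\ \hline
\text{over }p&\tau L_0&L&L_1\\
\text{over }q&L_0&\emptyset&L_1
\end{array}
\end{equation}

We have $\tau F_{x_0}\cap L=\{-x_0\}$. The submanifolds $\tau F_{x_0}$ and
$F_{x_1}$ meet in a single point $x_{01}=\tau(x_0,\xi)$. Here $\xi$ points along
the shortest geodesic to $x_1$, and $t(|\xi|)=\operatorname{dist}(x_0,x_1)$. The
intersection is transverse because $0<t<\pi$ and $t'<0$ there. Thus
$\tau L_0\cap L_1$ consists of the points $x_{01}$ and the points
$o\in L_0\cap L_1$. In particular $V_0,\Delta,V_1$ are pairwise transverse and
have no triple point.

The $V_i$ inherit spin structures and flat bundles from the $L_i$, and $\Delta$
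carries the trivial ones. For the gradings, recall that $E$ is homotopy equivalent
to $M$ with an $(n+1)$-cell attached along $L$. So the product of $dw^2$ with the
quadratic volume form of $M$ extends from $E_p$ to $E$ without zeros. (There is an
obstruction only for $n=1$, and it is the Maslov class of $L$, which vanishes.)
Dividing by $dw^2$ gives a quadratic volume form on each smooth fiber. These forms
are defined on all of $\C\times\Mout$, so the graded monodromy is the identity on
$\Mout$, as in Section \ref{sec:dehn}.

Grade the three arcs by their tangent angles in $(-\pi/2,\pi/2)$, and grade
$V_0,\Delta,V_1$ by adding the phases of base and fiber. At $p$ the angles of
$c_0$, $[0,1]$, $c_1$ are positive, zero and negative respectively. So generators
over $p$ have the same degree as in the fiber. At $q$ the signs for $c_0$ and
$c_1$ are reversed, and the degree is one higher than in the fiber.

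\subsection{Restriction to the fibers}

We consider stable discs on $V_0,\Delta,V_1$, and stable polygons whose sides lie
on two or three of them, in this order.

\begin{lem}\label{lem:proj}
A stable disc, or a stable polygon with all corners over one point, lies in a
fiber. No stable strip has its input over $q$ and its output over $p$. Every
stable polygon lies over $B$.
\end{lem}

\begin{proof}
The map $W\circ u$ is holomorphic. A primitive of the area form of $\C$ is exact
on each of the three arcs. By Stokes' formula, the area of $W\circ u$ is therefore
zero in the first case, and would be $-\operatorname{area}(B)$ in the second. By
the open mapping theorem, each nonconstant component of $W\circ u$ has image in
$B$. The last claim follows because the domain is connected and its corners lie
over $B$.
\end{proof}

\begin{prop}\label{prop:restrict}
The construction of Section \ref{sec:review} applies to $(V_0,\Delta,V_1)$, and
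the choices can be made so that the following hold.
\begin{enumerate}
\item In the trivialization by parallel transport, the $A_\infty$ algebra of $V_i$
is the pseudo-isotopy given by the almost complex structures of the fibers. The
same holds for $\Delta$ over $[\e/2,1]$.
\item A coefficient of $\delta$ or $\mm_2$ with all corners over one point $w$ is
the corresponding coefficient in $E_w$, for the restricted bounding cochains. Over
$q$ it carries the sign of the degree shift.
\item The coefficients of $\delta$ from generators over $q$ to generators over $p$
vanish.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:proj}, all curves lie in a compact subset of the smooth manifold
$E$, so Gromov compactness holds. Polygons do not reach the boundaries of
$V_0,\Delta,V_1$. To define charts for the discs there, we prolong the three arcs
slightly.

Let $u$ be a stable disc or polygon in a smooth fiber. The operator $D_u$ preserves
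the vertical subbundle. On the quotient, a trivial line bundle, it induces the
standard $\delbar$, with the tangent lines of the arcs as boundary conditions. For
a disc, this quotient operator is onto, and its kernel consists of the constants
tangent to the arc. For a polygon it is bijective by Lemma \ref{lem:line}; at $q$,
add $\pi$ to the angle of $c_0$. Bubbles change neither statement, since on a bubble
the operator is onto and its kernel consists of constants, which the node determines.

It follows that a \emph{vertical} obstruction space which is large enough for $u$
in its fiber is large enough in $E$, including the submersivity of $ev_0$. We use
such spaces for all these curves. We carry them to nearby maps with a product metric
in a local trivialization of $W$, so that they remain vertical. Discs on $\Delta$ in
the singular fiber receive arbitrary obstruction spaces, used only on neighborhoods
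lying over $|w|<\e/4$. Polygons with corners over both $p$ and $q$ receive arbitrary
ones compatible with their components. These polygons never occur as components of a
curve in a fiber, so the induction is consistent.

If $\delbar u'$ is vertical, then $W\circ u'$ is holomorphic, and the proof of Lemma
\ref{lem:proj} applies to $u'$. Hence the Kuranishi charts of polygons with all
corners over $w$ are exactly charts for $E_w$. Likewise the charts of discs, away
from $|w|<\e/2$ on $\Delta$, are those of the one-parameter family of fibers. We may
therefore cut them off at the ends of the arcs, as for any pseudo-isotopy.

Now choose the perturbations as usual. Since $ev_0$ stays submersive, so does
$W\circ ev_0$. Hence the perturbations restrict to admissible ones in each of these
fibers, and push-forward by $ev_0$ commutes with this restriction. The quotient
operator does not depend on the class of $u$, so the orientations are those of the
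fiber, with the shift at $q$. This gives (1) and (2) up to any given energy, and (3)
follows from Lemma \ref{lem:proj}.

We make the same choices for the parametrized moduli spaces that join successive
energy levels. Properties (1)--(3) together are preserved under composing operations
and integrating in the parameter. So they hold at all energies.
\end{proof}

By (1) and (F2), the class $b_i$ on the fiber over $q$ extends to a bounding cochain
on $V_i$. Its restriction over $p$ is the push-forward of $b_i$ under parallel
transport. This is $b_1$ for $V_1$, and $\tau_*b_0$ for $V_0$. Since $\Delta$ is
contractible, it has a bounding cochain by (F4). Restriction over $p$ makes $L$ into a
brane $\CL'$. If $n\ge2$, then $L$ has only one spin structure and, by (F4), only one
gauge class. So $\CL'=\CL$ in that case.

From (2), (3) and \eqref{eq:table} we obtain equalities of complexes
\begin{equation}\label{eq:thimble}
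CF(\Delta,V_1)=CF(\CL',\CL_1),\qquad CF(V_0,\Delta)=CF(\tau_*\CL_0,\CL'),
\end{equation}
and a short exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to CF(\CL_0,\CL_1)[-1]\to CF(V_0,V_1)\to CF(\tau_*\CL_0,\CL_1)\to0 .
\end{equation}

\section{Thin polygons}\label{sec:thin}

Call a stable polygon in $E$ \emph{thin} if its area is less than $\hbar$. In this
section, we determine two kinds of thin polygons.

First note that \emph{a thin polygon does not meet $\C\times Y$}. Indeed, on
$\C\times\Mout$ the projection to $M$ is holomorphic and does not increase area. It
sends $V_i$ to $L_i$, and $\Delta$ does not enter this region. A polygon is connected
and has no corner in $\C\times Y$. If it met that set, some component would project to
a nonconstant curve through a point of $Y$. Its area would then be at least $\hbar$.

\begin{lem}\label{lem:strip}
For $o\in L_0\cap L_1$, the only thin strip with input $(p,o)$ is $B\times\{o\}$. It
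has output $(q,o)$, is regular and rigid, and has area less than $2\e$.
\end{lem}

\begin{proof}
Such a strip stays in $\C\times U_o$. On $U_o$ the form $\omega$ has a primitive
vanishing on $L_0$ and $L_1$, so the projection to $U_o$ is constant. The projection to
$\C$ then has degree one over $B$ and zero elsewhere, so it is the Riemann map. The
linearized operator is the sum of those of an embedded convex bigon in $\C$ and of a
constant strip at a transverse intersection. The first is onto of index one
\cite[Section 13]{seidel:book}, and the second is bijective. The area bound is
Proposition \ref{prop:E}(2).
\end{proof}

\begin{lem}\label{lem:triangle}
For $x_0\in L\cap L_0$ and $x_1\in L\cap L_1$, there is exactly one thin triangle with
inputs $-x_0$, $x_1$ and output over $p$. It has output $x_{01}$, is smooth, regular
and rigid, and has area less than $2\e$.
\end{lem}

\begin{proof}
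Such a triangle $u$ lies in $E_p=M$ by Lemma \ref{lem:proj}. It does not meet $\del U$,
so it lies in $U$. Its sides therefore lie on $\tau F_{x_0}$, $L$, $F_{x_1}$, and its
output is $x_{01}$. These three Lagrangians are exact in $U$, and any two meet once. So
$u$ has no bubbles and no strip components.

Regard $U$ as part of the quadric $\sum z_j^2=1$ by means of $\psi_1$. For a real
vector $e$ orthogonal to $x_0$ and $x_1$, consider the holomorphic function
$f_e(z)=z\cdot e$. It is real on $L$ and imaginary on $F_{x_1}$, and
$$
f_e(\tau(x_0,\xi))=\kappa(\mu)\,(\xi\cdot e),\qquad
\kappa=\frac{a\sin t}{\mu}-i\,\frac{\cos t}{a}.
$$
We have $\kappa(0)=-t'(0)+i$. Also $\operatorname{Re}\kappa>0$ where $t>0$, and
$\kappa=-i/a$ where $t=0$. Along the sides of $u$, put
$$
\vartheta_0=\arg\kappa\in[-\pi/2,\pi/2),\qquad\vartheta_1=0,\qquad\vartheta_2=-\pi/2 .
$$
Then $\vartheta_0>0$ at the corner $-x_0$, and $\vartheta_0>-\pi/2$ at the corner
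$x_{01}$. So Lemma \ref{lem:line} applies and gives $f_e\circ u=0$. Hence $u$ lies in
the common zero set $Z$ of the $f_e$. This is the cylinder $T^*S^1$ over the great
circle through $x_0$ and $x_1$.

On the universal cover of $Z$, use the angle $\varphi$ and its momentum $\nu$, with
$x_0$ at $\varphi=0$ and $x_1$ at $\varphi=d\in(0,\pi)$. A holomorphic coordinate is
$\varphi-i\rho$, where $\sinh\rho\cosh\rho=\nu$. Extend $t$ by $t(-\nu)=2\pi-t(\nu)$.
Up to a deck transformation, the sides of $u$ lift to the curves
$$
\varphi=t(\nu),\qquad\nu=0,\qquad\varphi=d .
$$
These enclose one compact region, $\{\nu\ge0,\ d\le\varphi\le t(\nu)\}$, and occur
counterclockwise on its boundary. The lift of $u$ has degree one over this region and
zero elsewhere, so it is the Riemann map. Conversely, this Riemann map gives a triangle
of area at most $\int_0^\lambda t\,d\mu<2\e$, which is thin by \eqref{eq:eps}.

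It remains to see that $D_u$ is bijective. It preserves the flag
$TZ\subset TM\subset TE$, and Lemma \ref{lem:line} applies to each graded piece. On $TZ$
the three angles lie in $(0,\pi/2)$, $\{0\}$ and $\{-\pi/2\}$. The quotient $TM/TZ$ is
split into lines by the $df_e$, with the angles $\vartheta_j$ above. On $TE/TM$ the
angles are those of the three arcs at $p$.
\end{proof}

\section{The long exact sequence}\label{sec:sequence}

In this section, we put the preceding results together.

\subsection{One determinant}

\begin{prop}\label{prop:qis}
The product $\mm_2:CF(\Delta,V_1)\otimes CF(V_0,\Delta)\to CF(V_0,V_1)$ is a
quasi-isomorphism.
\end{prop}

\begin{proof}
The cone of $\mm_2$ has dimension $2N$ over $\Lambda$. A basis consists of the elements
$$
x_1\otimes\tau(x_0),\qquad(p,o),\qquad x_{01},\qquad(q,o).
$$
Its differential has square zero, so it suffices to show that the rank is at least $N$.
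Take the $N\times N$ submatrix with the first two kinds of generators as inputs and the
last two as outputs. By (F1) and Lemmas \ref{lem:strip} and \ref{lem:triangle}, its
entries lie in $\Lambda_0$, and modulo $T^\hbar$ it has the form
$$
\begin{pmatrix}P&0\\ *&Q\end{pmatrix},
$$
where $P$ and $Q$ are diagonal, with diagonal entries of valuation less than $2\e$. The
product of the diagonal entries has valuation less than $\hbar$, by \eqref{eq:eps}. So
the determinant is nonzero modulo $T^\hbar$, and hence nonzero.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:qis}, \eqref{eq:thimble} and the K\"unneth formula over the field
$\Lambda$ give
$$
HF(V_0,V_1)\cong HF(\CL',\CL_1)\otimes HF(\tau_*\CL_0,\CL').
$$
Substitute this in the long exact sequence of \eqref{eq:ses}. If $n\ge2$, then
$\CL'=\CL$ and $\tau^{-1}_*\CL=\CL[n-1]$, so that
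$HF^j(\tau_*\CL_0,\CL)\cong HF^{j+n-1}(\CL_0,\CL)$ by (F3). This is \eqref{eq:main}. By
Proposition \ref{prop:restrict}(2), the arrow leaving the tensor product is induced by
the Floer product of $M$.

Next we treat anchors, still with $n\ge2$. Each generator of $CF(V_0,V_1)$ determines a
component of the space of paths in $E$ from $V_0$ to $V_1$. So does each
$x_1\otimes\tau(x_0)$, by a path in $\Delta$ from $\tau(x_0)$ to $x_1$. The differentials
and $\mm_2$ preserve these components, so the sequence splits accordingly. The inclusions
of $E_p$ and $E_q$ in $E$ are isomorphisms on $\pi_1$. Hence these components correspond
bijectively to those for $(\tau L_0,L_1)$, and to those for $(L_0,L_1)$.

Transport $\gamma_i$ along $c_i$, and fill in with $B\times\{y\}$. This shows that
$\overline\gamma_0*\gamma_1$ over $q$ corresponds to
$\overline{\tau\circ\gamma_0}*\gamma_1$ over $p$. Similarly, a path in $L$ from
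$\tau(x_0)$ to $x_1$ over $p$ corresponds to a path in $L$ from $x_0$ to $x_1$ over $q$.
The reason is that both paths, and the transports of their ends, lie in the contractible
set $\Sigma$. Since $L$ is simply connected, the latter path is in the class of
$\overline\gamma_0*\gamma_1$ exactly when, for some anchor $\gamma$ of $L$, the point
$x_0$ is in the class of $\overline\gamma_0*\gamma$ and $x_1$ is in that of
$\overline\gamma*\gamma_1$. So the third term is the sum of the spaces
\eqref{eq:anchored}.

Finally let $n=1$, where we have \eqref{eq:main} with a brane $\CL'$ on $L$ that may
differ from $\CL$. Now $M$ is a torus. Treating components separately and using (F3), we
may take $L,L_0,L_1$ to be straight circles. If neither $L_i$ is parallel to $L$, the two
complexes in the third term have zero differential for every brane structure on $L$, and
we may replace $\CL'$ by $\CL$. If $L_i$ is parallel to $L$, then
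$\tau_*\CL_i\cong\CL_i$, so the first two terms of \eqref{eq:main} are the same graded
space $A$. The tensor product is then $A\otimes H^*(S^1)$ if $\CL_i$ is isomorphic to a
shift of $\CL$, and zero otherwise. We get an exact sequence by taking the map $A\to A$ to
be zero in the first case and the identity in the second.
\end{proof}

\end{document}
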